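\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{qstn}{Question}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Complex Singularities and the Classical Bound on Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An autocorrelation function typically has singularities in complex time, and their distance $\pi/(2\alpha)$ from the real line limits the growth exponent $\lambda_L$ of the out-of-time-order correlator. Parker, Cao, Avdoshkin, Scaffidi and Altman derived the bound $\lambda_L\leq 2\alpha$ for quantum systems at infinite temperature. They conjectured the same bound for classical systems, for which their argument gives only $\lambda_L\leq 4\alpha$. We disprove the conjecture and find the best constant. Polynomial Hamiltonians of two classical spins bring $\lambda_L/\alpha$ arbitrarily close to $4$. With four spins, the Lanczos coefficients can in addition be made asymptotic to $\alpha n$. Using a convergent series with polynomial coefficients, we also prove $\lambda_L\leq 2\alpha+\min(2\alpha,h)$, where $h$ is the topological entropy. Thus the conjectured bound can fail only in the presence of chaos. Three questions are posed.\newline
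\newline
\noindent{\bf AMS:} 34M35, 37B40, 70K55, 42C05.
\end{abstract}

\section{Introduction}

The equations
\begin{equation}
\frac{dS_j}{dt}=\nabla_jH\times S_j,\qquad j=1,\ldots,N,
\label{eqn-spin}
\end{equation}
govern $N$ classical spins. Each $S_j=(x_j,y_j,z_j)$ is a unit vector, and the Hamiltonian $H$ is a real polynomial in the $3N$ components. The flow $\varphi_t$ of \eqref{eqn-spin} preserves the normalized product of area measures on $M=(S^2)^N$. That measure is the equilibrium state at infinite temperature, and all integrals over $M$ refer to it.

An observable $O$ is another real polynomial in the spins. Its evolution $O_t=O\circ\varphi_t$ is commonly studied through the two functions
\begin{equation}
C(t)=\int_M O\,O_t\qquad\text{and}\qquad
F(t)=\sum_{j=1}^N\int_M\Bigl(\{x_j,O_t\}^2+\{y_j,O_t\}^2+\{z_j,O_t\}^2\Bigr)
=\int_M\abs{\nabla O_t}^2 .
\label{eqn-CF}
\end{equation}
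Here the braces are Poisson brackets and $\nabla$ is the gradient on $M$. The autocorrelation $C(t)$ can be measured in a linear response experiment. The classical out-of-time-order correlator $F(t)$ records sensitivity to initial data.

The two functions become related when $t$ is allowed to be complex. Parker, Cao, Avdoshkin, Scaffidi and Altman \cite{Parker} conjectured a precise inequality between the growth of $F$ and the position of the singularities of $C$. We settle that conjecture.

Our approach has a parallel in the work of Viswanath and \c{S}ahuto\u{g}lu \cite{VS}, who study the Lorenz system through its complex singularities. Their convergence proof for psi series rests on two facts: the coefficients are polynomials whose degree grows linearly with the index, and their size grows at most geometrically. We use the same two facts for a series whose coefficients are polynomials in the initial spins. That series gives an upper bound for $F$. It also shows what a system must do to reach the bound, and we then build such a system.

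\subsection{The best constant for classical spins}

Let $LO=\{O,H\}$ be the derivative of $O$ along \eqref{eqn-spin}, and let $\norm{\cdot}$ be the norm of $L^2(M)$. Since $L$ is skew-symmetric, for small $t$ we have
\begin{equation}
C(t)=\sum_{n=0}^\infty(-1)^n\norm{L^nO}^2\frac{t^{2n}}{(2n)!}
=\int_{-\infty}^\infty e^{i\omega t}\,d\nu(\omega),
\label{eqn-taylor}
\end{equation}
where the even positive measure $\nu$ is the power spectrum of $O$.

\begin{defn}
Let $\tau\in(0,\infty]$ be the radius of convergence of the series in \eqref{eqn-taylor}. The {\it growth rate} is $\alpha=\pi/(2\tau)$. The {\it exponents} $\lambda_L$ and $\underline{\lambda}_L$ are the upper and lower limits of $t^{-1}\log F(t)$ as $t\to\infty$.
\label{defn-1}
\end{defn}

The singularities of $C$ nearest the origin are thus at $\pm i\pi/(2\alpha)$. Equivalently, $\tau$ is the supremum of the $s$ for which $\int e^{s\abs{\omega}}d\nu$ is finite.

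The growth rate is also described in \cite{Parker} as the slope of the Lanczos coefficients $b_n$. These are the coefficients of the recurrence $\omega p_n=b_{n+1}p_{n+1}+b_np_{n-1}$ for the orthonormal polynomials of $\nu$. Definition \ref{defn-1} makes sense whether or not $b_n/n$ has a limit. Our results cover both descriptions.

The conjecture of \cite{Parker} is that classical systems satisfy
\begin{equation}
\lambda_L\leq 2\alpha .
\label{eqn-conj}
\end{equation}
For polynomial spin systems, Section VI of that paper derives the weaker inequality $\lambda_L\leq4\alpha$. Our main theorem says that the factor of two cannot be recovered, even in part. Its two statements are proved in Sections 4 and 5.

\begin{thm}
Let $0<\epsilon<1$.
\begin{enumerate}
\item[(i)] There is a polynomial Hamiltonian of two spins for which the observable $O=z_2$ satisfies $\underline{\lambda}_L>(4-\epsilon)\alpha>0$.
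\item[(ii)] There is a polynomial Hamiltonian of four spins for which $O=z_2+z_3+x_4$ satisfies the same inequalities, and for which $b_n/n\to\alpha$ as $n\to\infty$.
\end{enumerate}
\label{thm-main}
\end{thm}

The next theorem shows how much of \eqref{eqn-conj} survives. It is proved in Section 3.

\begin{thm}
Let $h$ be the topological entropy of $\varphi_1$. For all $N$ and all polynomials $H$ and $O$,
$$\lambda_L\leq 2\alpha+\min(2\alpha,h).$$
\label{thm-upper}
\end{thm}

Flows on compact surfaces have zero entropy \cite{Young}, so \eqref{eqn-conj} is true for one spin. Theorem \ref{thm-euler} gives a one-spin example with equality. Adding idle spins changes neither $C$ nor $F$. Therefore the smallest constant $c_N$ such that $\lambda_L\leq c_N\alpha$ for all polynomial systems of $N$ spins is
$$c_1=2,\qquad c_N=4\quad\text{for } N\geq 2 .$$

\subsection{Complex singularities and spin dynamics: three questions}

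The Hamiltonians of Theorem \ref{thm-main} depend on $\epsilon$, and their degrees are large. Section 4.2 describes a flow with $\lambda_L=4\alpha$ exactly, but it is not a spin system.

\begin{qstn}
Is there a polynomial spin system with $\lambda_L=4\alpha>0$?
\end{qstn}

The numerical support for \eqref{eqn-conj} in \cite{Parker} comes from a pair of coupled tops with a quadratic Hamiltonian. Nothing proved here conflicts with those computations.

\begin{qstn}
Does \eqref{eqn-conj} hold for all quadratic Hamiltonians?
\end{qstn}

The function $F$ is an average, and a small set of trajectories may dominate it. The largest Lyapunov exponent $\lambda_1$ of a typical trajectory is a different quantity. Because $F$ involves a square, $\lambda_L$ is to be compared with $2\lambda_1$.

\begin{qstn}
Can a polynomial spin system have $\lambda_1$ greater than the growth rate of every spin component, on a set of positive measure?
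\end{qstn}

An example would have positive metric entropy, a property that is very hard to verify for analytic Hamiltonians. Our proof avoids this difficulty by estimating $F$ with a topological argument.

\section{A brief history of earlier work on the bound}

Frisch and Morf \cite{FrischMorf} tied the high-frequency behavior of a signal to its singularities in complex time. Sigeti \cite{Sigeti} proposed a relation between the exponential decay of the power spectrum and the positive Lyapunov exponents. Cheskidov, Jolly and Van Vleck \cite{CJV} supported one side of that relation by bounding a rate of volume distortion by an expression inversely proportional to the radius of analyticity.

Interest in sharp constants grew after the bound on quantum chaos of Maldacena, Shenker and Stanford \cite{MSS}. That bound is proportional to the temperature, and the quantum version of \eqref{eqn-conj} was obtained in \cite{Parker} as its counterpart at infinite temperature. For later work on the quantum inequality, see \cite{AD,GKZ}.

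On the classical side, Xu, Scaffidi and Cao \cite{XSC} showed that one saddle point is enough to make $F$ grow exponentially. Bhattacharjee, Cao, Nandy and Pathak \cite{BCNP} found linear growth of the Lanczos coefficients in integrable spin models of that kind. Theorem \ref{thm-upper} explains why models with zero entropy never contradict \eqref{eqn-conj}. We know of no earlier result that narrows the gap between $2\alpha$ and $4\alpha$.

Several of our tools are old. Mapping a strip of the time plane to a disc, so as to get a series valid for all real time, goes back to Poincar\'e \cite{Poincare} and Sundman \cite{Sundman}. The linear growth of degrees under $L$ also underlies the derivation of $\lambda_L\leq 4\alpha$ in \cite{Parker}, so only the term $h$ in Theorem \ref{thm-upper} is new. Our example is a smoothed relative of the kicked top \cite{HKS}. The idea of playing doubly exponential decay in a strip against the growth of a map is taken from Zaffran's work on holomorphic bundles over annuli \cite{Zaffran}.

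\section{Series development}

We write $\norm{\cdot}_\infty$ for the maximum over $M$. The first lemma recalls the inequalities of Nikolskii and Bernstein.

\begin{lem}
If $P$ is a real polynomial of degree at most $D$, then
$$\norm{P}_\infty\leq (D+1)^N\norm{P}\qquad\text{and}\qquad
\norm{\nabla P}_\infty\leq\sqrt{N}\,D\,\norm{P}_\infty .$$
\label{lem-poly}
\end{lem}
\begin{proof}
The restrictions to $M$ of such polynomials form a space of dimension at most $(D+1)^{2N}$, which is invariant under rotations of the individual spins. The sum of the squares of an orthonormal basis is therefore constant on $M$ and equal to the dimension. The first inequality now follows from the Cauchy--Schwarz inequality.

If one spin moves on a great circle while the others are fixed, $P$ becomes a trigonometric polynomial of degree at most $D$. Bernstein's inequality bounds its derivative by $D\norm{P}_\infty$, which gives the second inequality.
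\end{proof}

Each application of $L$ raises the degree by at most $\deg H$. Hence
\begin{equation}
\deg L^nO\leq D_0(n+1)
\label{eqn-degree}
\end{equation}
for a constant $D_0$. This lets us pass from the average $C(t)$ to individual trajectories.

\begin{lem}
The number $\tau/2$ is the supremum of those $a$ for which the functions $t\mapsto O_t(\xi)$, $\xi\in M$, are holomorphic and uniformly bounded in the strip $\abs{\Im t}<a$.
\label{lem-strip}
\end{lem}
\begin{proof}
Since $\binom{2n}{n}^{1/n}\to4$, the root formula applied to \eqref{eqn-taylor} gives $\limsup(\norm{L^nO}/n!)^{1/n}=2/\tau$. By \eqref{eqn-degree} and Lemma \ref{lem-poly}, the same is true with $\norm{\cdot}_\infty$ in place of $\norm{\cdot}$.

The function $O_t(\xi)$ is real analytic in $t$. Its Taylor series at a real point $s$ is $\sum (L^nO)(\varphi_s\xi)(t-s)^n/n!$. If $a<\tau/2$, these series converge in $\abs{t-s}\leq a$ with a bound independent of $s$ and $\xi$, and together they continue $O_t(\xi)$ to the strip.

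Conversely, a uniform bound $A$ in the strip of half-width $a$ gives $\norm{L^nO}_\infty\leq A\,n!/a^n$ by Cauchy's estimate. Thus $a\leq\tau/2$.
\end{proof}

Some $a>0$ has this property, by the local existence theorem and the compactness of $M$. So $\tau>0$, as Definition \ref{defn-1} asserts.

\begin{lem}
Let $0<a<\tau/2$ and $w=\tanh(\pi t/4a)$. For $\abs{\Im t}<a$,
\begin{equation}
O_t=P_0+P_1w+P_2w^2+\cdots,
\label{eqn-series}
\end{equation}
where $P_n$ is a real linear combination of $O,LO,\ldots,L^nO$. Moreover $\deg P_n\leq D_0(n+1)$ and $\norm{P_n}_\infty\leq A$, where $A$ is the bound for $\abs{O_t}$ in the strip.
\label{lem-series}
\end{lem}
\begin{proof}
The map $t\mapsto w$ takes the strip conformally onto the unit disc, and \eqref{eqn-series} is the Taylor series in $w$. Cauchy's estimate bounds its coefficients by $A$. The series is obtained by substituting $t=(4a/\pi)\tanh^{-1}w$ in $\sum L^kO\,t^k/k!$. Only terms with $k\leq n$ contribute to $w^n$, and \eqref{eqn-degree} then gives the degree.
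\end{proof}

At a real time $t$, only about $e^{\pi t/2a}$ terms of \eqref{eqn-series} matter. So $O_t$ behaves like a polynomial of about that degree, and the next lemma draws the consequence.

\begin{lem}
If $0<a<\tau/2$, there is a constant $A'$ such that $\norm{\nabla O_t}_\infty\leq A'(1+t)e^{\pi t/2a}$ for $t\geq0$.
\label{lem-grad}
\end{lem}
\begin{proof}
Put $\Lambda=e^{\pi t/2a}$ and $J=\lceil2\Lambda\log\Lambda\rceil$. Then $0\leq w\leq1-1/\Lambda$, so that $w^J\leq\Lambda^{-2}$. It follows that
$$\sum_{n\geq J}w^n\leq1\qquad\text{and}\qquad
\sum_{n\geq J}(n+1)w^n\leq\frac{(J+1)w^J}{(1-w)^2}\leq J+1 .$$
By Lemmas \ref{lem-poly} and \ref{lem-series}, the part of \eqref{eqn-series} with $n\geq J$ is bounded by $A$, and its gradient is bounded by $\sqrt N D_0A(J+1)$.

The part with $n<J$ is therefore bounded by $2A$. It is a polynomial of degree at most $D_0J$, so its gradient is bounded by $2\sqrt N D_0AJ$. We add the two bounds.
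\end{proof}

The entropy enters through a formula of Kozlovski \cite{Kozlovski}, which builds on work of Yomdin \cite{Yomdin}. It states that the topological entropy of a $C^\infty$ map $f$ of a compact Riemannian manifold equals
$$\lim_{n\to\infty}\frac1n\log\int\norm{(Df^n)^\wedge}\,d\mathrm{vol}.$$
Here $(Df^n)^\wedge$ is the induced map on the full exterior algebra. Its operator norm is at least that of $Df^n$.

\begin{proof}[Proof of Theorem \ref{thm-upper}]
We have $F(t)\leq\norm{\nabla O_t}_\infty\int_M\abs{\nabla O_t}$. Letting $a\to\tau/2$ in Lemma \ref{lem-grad} shows that each of the two factors grows at an exponential rate of at most $\pi/\tau=2\alpha$. The second factor is also at most a constant times the integral of the operator norm of $D\varphi_{\lfloor t\rfloor}$. By Kozlovski's formula with $f=\varphi_1$, its rate is at most $h$.
\end{proof}

\section{Proof of optimality}

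To come near the bound of Lemma \ref{lem-grad}, a system must stretch by a factor $m$ in a time close to $(2a/\pi)\log m$. We shall apply two twists of degree $m$ in turn, each of which stretches by about $m$.

Either twist alone has entire solutions. Singularities can arise only because the tail of one pulse acts while the other pulse has carried the spin into the complex domain. There a polynomial of degree $m$ may be as large as $e^{O(m)}$, so the tail has to be smaller than the reciprocal of that. The pulse $\exp(-\cosh(\pi t/2a))$ is bounded in the strip of half-width $a$, and it becomes that small in just the time we can afford.

\subsection{A top driven by a clock}

Fix $0<\delta<1/3$. For a large integer $m$, put
\begin{equation}
\beta=\frac{(1+3\delta)\log m}{\pi},\qquad a=\frac{(1-\delta)\pi}{2\beta}.
\label{eqn-beta}
\end{equation}
Positive constants $A$ and $c$, and those implied by $O(\cdot)$, depend only on $\delta$. The pulse is
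$$\kappa(\theta)=\beta\gamma\sum_{j=-\infty}^{\infty}\exp\bigl(-\cosh\beta(\theta-2\pi j)\bigr),
\qquad \frac1\gamma=\int_{-\infty}^\infty e^{-\cosh s}\,ds .$$
It is $2\pi$-periodic and holomorphic for $\abs{\Im\theta}<\pi/2\beta$. It is positive on the real line and has integral $1$ over a period. We write $\hat\kappa(\theta)=\kappa(\theta-\pi)$.

For $\abs{\Im s}\leq(1-\delta)\pi/2$ we have $\Re\cosh s\geq ce^{\abs{\Re s}}$, with $c=\frac12\sin(\delta\pi/2)$. Summing over $j$, with $\beta\geq1$, gives
\begin{equation}
\abs{\kappa(\theta)}\leq A\beta\exp\bigl(-ce^{\beta d}\bigr),\qquad
d=\dist(\Re\theta,2\pi\mathbb{Z}),\quad\abs{\Im\theta}\leq a .
\label{eqn-pulse}
\end{equation}

Let $T_m$ be the Chebyshev polynomial, and let
$$g=\frac{T_{m+1}}{2(m+1)}-\frac{T_{m-1}}{2(m-1)},\qquad\text{so that}\quad g'=T_m .$$
On $[-1,1]$ we have $\abs{T_m}\leq1$, $\abs{T_m'}\leq m^2$ and $\abs{g}\leq1/(m-1)$. For complex $\zeta$ we have $\abs{T_m(\zeta)}\leq e^{ms}$, where $s\geq0$ is given by $2\cosh s=\abs{\zeta-1}+\abs{\zeta+1}$. Hence, for large $m$ and any $R\geq1$,
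\begin{equation}
\begin{aligned}
\abs{T_m(\zeta)}&\leq5, &\abs{g(\zeta)}&\leq2/m &&\text{if }\dist(\zeta,[-1,1])\leq m^{-2},\\
\abs{T_m(\zeta)}&\leq(4R)^m,\quad &\abs{g(\zeta)}&\leq(4R)^{m+1}\quad &&\text{if }\abs{\zeta}\leq R .
\end{aligned}
\label{eqn-cheb}
\end{equation}

The first spin is the clock. We write it in canonical coordinates as
$$S_1=\bigl(\sqrt{1-p^2}\cos\theta,\ \sqrt{1-p^2}\sin\theta,\ p\bigr).$$
The second spin is the top, and we abbreviate it as $S=(x,y,z)$. We start with the model Hamiltonian
$$G=p+\kappa(\theta)g(z)+\hat\kappa(\theta)g(x),$$
which is not yet a polynomial in $S_1$. Its equations of motion are
\begin{equation}
\frac{d\theta}{dt}=1,\qquad\frac{dp}{dt}=-\frac{\partial G}{\partial\theta},\qquad
\frac{dS}{dt}=\kappa(\theta)T_m(z)\,e_z\times S+\hat\kappa(\theta)T_m(x)\,e_x\times S,
\label{eqn-model}
\end{equation}
where $e_x$ and $e_z$ are coordinate vectors. The following lemma is the heart of the construction. In it, $\abs{S}$ is the Hermitian norm.

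\begin{lem}
There is a constant $R$ such that the following holds for large $m$. Every solution of \eqref{eqn-model} with real initial data, $\abs{S(0)}=1$ and $\abs{p(0)}\leq1/3$, exists along the segment from $t=-ia$ to $t=ia$. It satisfies $\abs{S}\leq R$ and $\abs{p}\leq1/2$ there.
\label{lem-complex}
\end{lem}
\begin{proof}
Along the segment, $\Re\theta$ is constant and $\abs{\Im\theta}\leq a<2/\beta$. Let $d$ be as in \eqref{eqn-pulse}. We assume $d\leq\pi/2$. Otherwise the roles of $(\kappa,z)$ and $(\hat\kappa,x)$ are exchanged. The estimate \eqref{eqn-pulse} applies to $\hat\kappa$ with $\pi-d$ in place of $d$.

Suppose first that $d\geq\delta\pi$. Then $\abs{\kappa}$ and $\abs{\hat\kappa}$ are both at most $A\beta\exp(-cm^\delta)$. So long as $\abs{S-S(0)}\leq m^{-2}$, \eqref{eqn-cheb} gives $\abs{dS/dt}\leq20A\beta\exp(-cm^\delta)$, and therefore
$$\abs{S-S(0)}\leq40A\exp(-cm^\delta).$$
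This is less than $m^{-2}/2$ for large $m$. By continuity, $S$ exists and stays within $m^{-2}$ of $S(0)$ on the whole segment.

Suppose next that $d<\delta\pi$. Since $(1+3\delta)(1-\delta)\geq1+\delta$, we have
$$\abs{\kappa}\leq A\beta\qquad\text{and}\qquad\abs{\hat\kappa}\leq A\beta\exp(-cm^{1+\delta}).$$
Put $R=4e^{10A}$ and $\eta_m=AR(4R)^m\exp(-cm^{1+\delta})$. Because $R$ does not depend on $m$, the sequence $\eta_m$ decays faster than every power of $m$.

So long as $\abs{S}\leq R$ and $\abs{z-z(0)}\leq m^{-2}$, the second term of $dS/dt$ is at most $\beta\eta_m$ in norm. The first term is at most $5A\beta\abs{S}$, and its $z$ component is zero. Integration and Gronwall's inequality give
$$\abs{z-z(0)}\leq2\eta_m<m^{-2}/2,\qquad\abs{S}\leq(1+2\eta_m)e^{10A}<R/2$$
for large $m$. By continuity, $S$ again exists and obeys these bounds on the whole segment.

In both cases $p$ is found by a quadrature, and $G$ is conserved. By \eqref{eqn-cheb}, the products $\kappa g(z)$ and $\hat\kappa g(x)$ are $O(\beta/m)$ along the segment. Thus $p-p(0)=O(\beta/m)$, which tends to zero.
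\end{proof}

In real time, the model performs one twist and then the other. Let $Z_s(S)$ be the rotation of $S$ about the $z$ axis through the angle $sT_m(z)$. Let $X_s(S)$ be its rotation about the $x$ axis through the angle $sT_m(x)$. We set $r=1/10$ and read clock angles modulo $2\pi$.

\begin{lem}
Let $m$ be large. Consider a real solution of \eqref{eqn-model} that starts from a unit vector $S^*$ at a clock angle $\theta_0\in[-\pi/2,-\pi/4]$. For each $\theta\in[\theta_0,\pi/2]$ there is an $s\in[0,1]$ with
$$\abs{S-Z_s(S^*)}<r/200 .$$
At $\theta=\pi/2$ one may take $s=1$. The same is true with all clock angles increased by $\pi$ and with $X_s$ in place of $Z_s$.
\label{lem-real}
\end{lem}
\begin{proof}
On $[-\pi/2,\pi/2]$, \eqref{eqn-pulse} gives $\hat\kappa=O(\beta e^{-c\sqrt m})$. The difference $z-z^*$ is therefore of the same order. Using $\abs{T_m'}\leq m^2$, we get
$$\frac{dS}{d\theta}=\kappa(\theta)T_m(z^*)\,e_z\times S+O\bigl(\beta^2m^2e^{-c\sqrt m}\bigr).$$
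The linear part generates rotations, which do not amplify the error. So $S-Z_s(S^*)$ tends to zero uniformly as $m\to\infty$, where $s=\int_{\theta_0}^\theta\kappa$ lies in $[0,1]$. At $\theta=\pi/2$, \eqref{eqn-pulse} gives $1-s=O(\beta\exp(-cm^{1/4}))$. The other half turn is treated in the same way.
\end{proof}

We now replace the model by a polynomial. The approximation is poor near the poles of the clock. We deal with that region by slowing down the energy levels that pass through it.

\begin{lem}
For large $m$, there are a polynomial Hamiltonian $H$ of two spins and a compact invariant set $W$, with $\{\abs{p}\leq1/16\}\subset W\subset\{\abs{p}\leq1/3\}$, such that the following hold.
\begin{enumerate}
\item[(i)] The solutions of \eqref{eqn-spin} with initial data in $M$ are holomorphic and uniformly bounded in $\abs{\Im t}<a$.
\item[(ii)] The solutions in $W$ satisfy $d\theta/dt\geq(1-\delta)^2$. They also satisfy the conclusions of Lemma \ref{lem-real}, with $r/100$ in place of $r/200$.
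\end{enumerate}
\label{lem-H}
\end{lem}
\begin{proof}
Let $\kappa_j$ be the Fourier coefficients of $\kappa$. By \eqref{eqn-pulse}, $\abs{\kappa_j}\leq A\beta e^{-a\abs{j}}$, and so $\sum\abs{\kappa_j}=O(\beta^2)$. Let $q_j$ be a Taylor polynomial at $0$ of $(1-p^2)^{-j/2}$. Define the real polynomials
\begin{align*}
k(S_1)&=\kappa_0+\sum_{j=1}^J\bigl(\kappa_j(x_1+iy_1)^j+\kappa_{-j}(x_1-iy_1)^j\bigr)q_j(z_1),\\
\tilde G&=z_1+k(x_1,y_1,z_1)g(z)+k(-x_1,-y_1,z_1)g(x).
\end{align*}
The Taylor coefficients of $(1-p^2)^{-j/2}$ are nonnegative. Hence $0\leq(1-p^2)^{j/2}q_j(p)\leq1$ on $[-1,1]$, and $\abs{k}\leq\sum\abs{\kappa_j}$ on the real sphere. It follows that $\tilde G-p=O(\beta^2/m)$ on $M$, however $J$ and the $q_j$ are chosen.

Fix $m$ so large that $\abs{\tilde G-p}\leq1/16$ on $M$ for all such choices, and that Lemmas \ref{lem-complex} and \ref{lem-real} apply. Then $\abs{\tilde G}\leq1/4$ implies $\abs{p}\leq1/3$, and $W=\{\abs{\tilde G}\leq1/8\}$ has the stated inclusions.

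Now let $J\to\infty$, with the degrees of the $q_j$ growing fast enough. As a function of $(\theta,p,S)$, $\tilde G$ then converges to $G$ locally uniformly in the complex domain
$$\abs{\Im\theta}<\pi/2\beta,\qquad\abs{p}<1,\qquad S\in\mathbb{C}^3 .$$
The Hamiltonian vector fields converge too, and the components of both spins are holomorphic in this domain. The solution segments of Lemma \ref{lem-complex} lie in a compact subset of it, with $\theta$ taken modulo $2\pi$. So do those of Lemma \ref{lem-real} that start with $\abs{p}\leq1/3$, because $G$ is conserved.

By continuous dependence on the vector field, we can fix $\tilde G$ so that its solutions through the invariant set $\{\abs{\tilde G}\leq1/4\}$ of $M$ have three properties. They exist and are uniformly bounded along the segment from $-ia$ to $ia$. They satisfy $d\theta/dt\geq1-\delta$ in real time. With $\theta$ as the independent variable, they satisfy Lemma \ref{lem-real} with $r/100$.

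Flow from such a point for real time $s$ and then for imaginary time $is'$, with $\abs{s'}<a$. The result satisfies the Cauchy--Riemann equations in $s+is'$, because a holomorphic vector field commutes with $i$ times itself. These solutions are therefore holomorphic and uniformly bounded in $\abs{\Im t}<a$. By compactness of $M$, all other solutions of $\tilde G$ through $M$ are holomorphic and uniformly bounded in some narrower strip $\abs{\Im t}<a_0$.

By the Weierstrass theorem, there is a real polynomial $\Psi$ with
$$0\leq\Psi'\leq1\ \text{on }[-2,2],\qquad
\Psi'(E)\geq1-\delta\ \text{for }\abs{E}\leq\tfrac18,\qquad
\Psi'(E)\leq\frac{a_0}{a}\ \text{for }\tfrac14\leq\abs{E}\leq2 .$$
Take $H=\Psi(\tilde G)$. On the level $\tilde G=E$, the flow of $H$ at time $t$ is the flow of $\tilde G$ at time $\Psi'(E)t$. Both (i) and (ii) follow.
\end{proof}

It remains to show that this flow stretches as fast as intended. Let
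$$B=\{S\in S^2:\ y>0,\ \abs{x}\leq r,\ \abs{z}\leq r\}.$$
A {\it $z$-path} is a continuous path in $W$ along which $\theta$ is a constant in $[-\pi/2,-\pi/4]$, the top stays in $B$, and $z$ runs from one of $\pm r$ to the other. An {\it $x$-path} is defined likewise, with $\theta=\pi/2$ and with $x$ in place of $z$.

To {\it advance} a path is to move each of its points along the flow until $\theta$ reaches the next odd multiple of $\pi/2$. The result is a continuous path, since $d\theta/dt>0$ on $W$. Subpaths are called {\it nonoverlapping} if their parameter intervals have disjoint interiors.

\begin{lem}
Let $m$ be large. Every $z$-path has at least $m/40$ nonoverlapping subpaths that advance to $x$-paths. On one of these subpaths $z\geq r/4$, and on another $z\leq-r/4$. Every $x$-path has at least $m/40$ nonoverlapping subpaths that advance to $z$-paths.
\label{lem-cross}
\end{lem}
\begin{proof}
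The polynomial $T_m$ equals $(-1)^j$ at the point $\cos(j\pi/m)$. These points divide $[-1,1]$ into intervals of length at most $\pi/m$. For large $m$, at least $rm/\pi-2\geq m/40$ of the intervals lie in $[-r/2,r/2]$. One of them lies in $[r/4,r/2]$ and another in $[-r/2,-r/4]$. A $z$-path has nonoverlapping subpaths, one for each of these intervals, along which $z$ stays in the interval and runs from one end to the other.

With $u=T_m(z)\in[-1,1]$, we have
$$Z_1(S)=(x\cos u-y\sin u,\ x\sin u+y\cos u,\ z).$$
On $B$ we have $y>0.98$, so the second component exceeds $0.4$. At the two ends of a subpath, $u$ takes the values $1$ and $-1$. There the first component is below $-0.7$ and above $0.7$, respectively.

By Lemma \ref{lem-H}(ii), the advanced subpath is within $r/100$ of this image. It therefore has $y>0$ and $\abs{z}<r$ throughout, while $x$ crosses $[-r,r]$. A piece of it is an $x$-path. The proof for $x$-paths is the same, with $X_1$ in place of $Z_1$.
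\end{proof}

The clock is no longer exact, and trajectories with different initial data drift out of step. The next lemma makes that harmless.

\begin{lem}
Every $z$-path contains a point whose trajectory has $z\geq r/8$ for all $t\geq0$, and a point whose trajectory has $z\leq-r/8$ for all $t\geq0$.
\label{lem-sign}
\end{lem}
\begin{proof}
Apply Lemma \ref{lem-cross} repeatedly, each time selecting from a $z$-path a subpath on which $z\geq r/4$. The parameter intervals are compact and nested, so they have a common point. Along its trajectory, the top lies in $B$ at the start of every half turn of the clock, and $z\geq r/4$ at the start of every full turn.

The maps $Z_s$ preserve $z$. So $z\geq r/4-r/100$ throughout the first half of each turn.

Let $S^*\in B$ be the position of the top when the second half begins. During that half, $S$ stays within $r/100$ of the arc $X_s(S^*)$, $0\leq s\leq1$. As in the previous proof, $y>0$ on this arc. Since $dz/ds=T_m(x^*)y$, the coordinate $z$ is monotone along the arc. It is at least $r/4-r/100$ at both ends. Hence $z\geq r/4-r/50>r/8$ on the trajectory. The other sign is handled in the same way.
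\end{proof}

We can now compare the two rates.

\begin{thm}
For large $m$, the Hamiltonian of Lemma \ref{lem-H} and the observable $O=z_2$ satisfy
$$\underline{\lambda}_L\geq\frac{2(1-\delta)^2}{\pi}\log\frac{m}{40}
\qquad\text{and}\qquad
0<\alpha\leq\frac{1+3\delta}{2\pi(1-\delta)}\log m .$$
\label{thm-two}
\end{thm}
\begin{proof}
Fix $\theta\in[-\pi/2,-\pi/4]$, $\abs{p}\leq1/16$ and $\abs{x}\leq r$. Letting $z$ run from $-r$ to $r$, with $y>0$, gives a smooth $z$-path $\Gamma$.

Let $t$ be large and put $n=\lfloor(1-\delta)^2t/2\pi\rfloor$. By Lemma \ref{lem-cross}, $\Gamma$ has at least $(m/40)^{2n}$ nonoverlapping subpaths, each of which becomes a $z$-path after $2n$ advances. By Lemma \ref{lem-H}(ii), every point has completed those advances by time $t$.

Lemma \ref{lem-sign} now shows that each subpath contains a point where $O_t\geq r/8$ and a point where $O_t\leq-r/8$. Consequently
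$$\int_\Gamma\abs{\nabla O_t}\,ds\geq\frac r4\Bigl(\frac m{40}\Bigr)^{2n}.$$

We integrate over the parameters $\theta$, $p$ and $x$. In the coordinates $(\theta,p,x,z)$, the invariant measure has a density bounded below, and $ds\leq2\,dz$ on $\Gamma$. So $\int_M\abs{\nabla O_t}\geq c'(m/40)^{2n}$ with $c'>0$ independent of $t$. By the Cauchy--Schwarz inequality, $F(t)\geq c'^2(m/40)^{4n}$. This proves the bound for $\underline{\lambda}_L$.

Lemmas \ref{lem-strip} and \ref{lem-H}(i) give $\tau\geq2a$. Thus $\alpha\leq\pi/4a$, which is the stated bound by \eqref{eqn-beta}. Finally $\alpha\geq\lambda_L/4>0$ by Theorem \ref{thm-upper}.
\end{proof}

As $m\to\infty$, the quotient of the two bounds tends to $4(1-\delta)^3/(1+3\delta)$. Taking $\delta$ small and then $m$ large proves Theorem \ref{thm-main}(i).

\subsection{Remarks on Krylov complexity and geodesic flows}

The inequality \eqref{eqn-conj} is often read as a comparison between $F$ and the Krylov complexity \cite{Parker}. Let $v_0,v_1,\ldots$ be the Gram--Schmidt orthonormalization of $O,LO,\ldots$. The complexity is $\mathcal{K}(t)=\sum n\langle v_n,O_t\rangle^2/\norm{O}^2$. In the notation of Lemmas \ref{lem-series} and \ref{lem-grad},
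$$\norm{O}^2\mathcal{K}(t)=\sum_{n\geq1}\dist\bigl(O_t,\operatorname{span}(v_0,\ldots,v_{n-1})\bigr)^2
\leq A^2J+\sum_{n>J}A^2\Lambda^2w^{2n}\leq A^2(J+1).$$
So $\mathcal{K}$ grows at a rate of at most $2\alpha$. In our examples $F$ grows at a rate close to $4\alpha$, and the conjecture fails in this reading as well.

The constant $4$ is attained if the state at infinite temperature is replaced by a single energy shell. Consider the geodesic flow on the unit tangent bundle of a closed surface of curvature $-1$. Let $O$ be an eigenfunction of the Laplacian on the surface, with eigenvalue $\mu>0$. The ladder relations for Fourier modes on the fibres \cite{GK} give $b_n=\frac12\sqrt{\mu+n(n-1)}$ for $n\geq2$, so that the slope is $\alpha=1/2$. The flow stretches the unstable horocycle field by exactly $e^t$, and hence $\int\abs{\nabla O_t}^2$ grows at the rate $2=4\alpha$.

These formulas are classical, and our theorems do not use them. The same extremal role of constant curvature appears in the bound of Lempert and Sz\H{o}ke \cite{LS} for the radius of a Grauert tube.

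\section{Complex singularities and the Lanczos coefficients}

We do not know whether $b_n/n$ converges in the example of Section 4. To get convergence, we attach an integrable top whose singularities are known exactly and lie slightly closer to the real line. They then control the Lanczos coefficients.

\begin{lem}
For one spin with $H=x^2-y^2$ and $O=z$, the measure $\nu$ has a density $\Phi$. This density is bounded below by a positive constant on each compact set that does not contain $0$, and
$$\Phi(\omega)\sim c_0\abs{\omega}^{-1/2}e^{-\pi\abs{\omega}/2}\qquad\text{as }\abs{\omega}\to\infty,$$
with $c_0>0$. In particular, $\alpha=1$.
\label{lem-euler}
\end{lem}
\begin{proof}
Here $dz/dt=4xy$, so $(dz/dt)^2=4(1+E-z^2)(1-E-z^2)$ with $E=\abs{H}$. For $0<E<1$, the set $\abs{H}=E$ consists of four closed orbits. On each of them, after a shift of time,
$$z=\sqrt{1-E}\,\sn\bigl(2\sqrt{1+E}\;t,\,k\bigr),\qquad k^2=\frac{1-E}{1+E}.$$
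The period $\ell$, and the distance $d$ of the poles from the real line, are
$$\ell(E)=2\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{\cos^2\vartheta+E(1+\sin^2\vartheta)}},\qquad
d(E)=\frac12\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{1+E\cos2\vartheta}} .$$
The binomial series gives $d(E)=\pi/4+3\pi E^2/64+\cdots$, with nonnegative coefficients.

We have $\ell'<0$ on $(0,1]$. The logarithmic expansion of the complete elliptic integral \cite[\S19.12]{NIST} gives $\ell(E)=\log(8/E)+o(1)$ and $E\ell'(E)\to-1$ as $E\to0$. Thus the inverse function $E(\ell)$ and the quantity $\abs{E'(\ell)}$ are both asymptotic to $8e^{-\ell}$. Both are comparable to $e^{-\ell}$ on the whole of $[\ell(1),\infty)$.

The Fourier series of $\sn$ \cite[\S22.11]{NIST} takes the form
$$z=\frac{2\pi}{\ell}\sum_{j=1,3,5,\ldots}\frac{\sin\omega_jt}{\sinh\omega_jd},\qquad\omega_j=\frac{2\pi j}{\ell}.$$
On each of the four families of orbits, the invariant measure is $dE\,dt/4\pi$. The orbits with energies in $dE$ therefore place the mass $\pi\ell^{-1}\sinh^{-2}(\omega_jd)\,dE$ at each of $\pm\omega_j$. Changing the variable from $E$ to $\omega_j$, we find for $\omega>0$ that
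\begin{equation}
\Phi(\omega)=\frac\pi\omega\sum_j\frac{\abs{E'(\ell_j)}}{\sinh^2\bigl(\omega\,d(E(\ell_j))\bigr)},
\qquad\ell_j=\frac{2\pi j}{\omega}.
\label{eqn-Phi}
\end{equation}
The sum is over odd $j$ with $\ell_j>\ell(1)$. A single term with $j$ large gives the lower bound on compact sets.

Put $\ell=s+\frac12\log\omega$ and
$$f_\omega(s)=\frac{\omega^{1/2}e^{\pi\omega/2}\abs{E'(\ell)}}{4\sinh^2\bigl(\omega\,d(E(\ell))\bigr)},$$
with $f_\omega=0$ when $\ell\leq\ell(1)$. By \eqref{eqn-Phi}, $\omega^{1/2}e^{\pi\omega/2}\Phi(\omega)$ is a Riemann sum for $\int f_\omega\,ds$ with step $4\pi/\omega$. The estimates above show that $f_\omega(s)\to8e^{-s}\exp(-6\pi e^{-2s})$ locally uniformly as $\omega\to\infty$. They also give $f_\omega(s)\leq Ae^{-s}\exp(-ce^{-2s})$ for $\omega\geq1$, with absolute constants. By dominated convergence, the Riemann sums tend to the integral of the limit, which is positive.
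\end{proof}

This top also shows that Theorem \ref{thm-upper} is sharp when $h=0$. The mechanism is the saddle point effect of \cite{XSC}.

\begin{thm}
The system of Lemma \ref{lem-euler} has $\lambda_L=2\alpha=2$.
\label{thm-euler}
\end{thm}
\begin{proof}
Let $\xi(E,s)$ be the solution at time $s$ that starts at $\bigl(\sqrt{(1+E)/2},\sqrt{(1-E)/2},0\bigr)$. For small $E$ and $0\leq s\leq1/8$, the pair $(E,s)$ is a smooth system of coordinates.

For large $t$, let $E_t\sim8e^{-2t}$ be the energy with period $\ell=2t$. At $E=0$ we have $O_t=\tanh2(t+s)\geq3/4$. At $E=E_t$, the function $O_t$ vanishes when $s=0$. Since $\abs{dz/dt}\leq2$, it satisfies $\abs{O_t}\leq1/4$ for $0\leq s\leq1/8$.

The Cauchy--Schwarz inequality gives $\int_0^{E_t}\abs{\partial_EO_t}^2dE\geq1/(4E_t)$. Integrating over $s$, we get $\lambda_L\geq2$. Theorem \ref{thm-upper} gives the opposite inequality.
\end{proof}

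We compare $\Phi$ with a Meixner--Pollaczek weight, which also serves as the solvable model in \cite{Parker}. Let $\sigma(\omega)$ be the probability density proportional to $\abs{\Gamma(\frac14+\frac{i\omega}2)}^2$. Its Fourier transform is $\sech^{1/2}t$, and its orthonormal polynomials $p_n$ have the recurrence coefficients $\sqrt{n(n-1/2)}$ \cite[\S\S18.19, 18.22]{NIST}. The density $\sigma$ is positive and continuous. By Stirling's formula, it is asymptotic to a constant times $\abs{\omega}^{-1/2}e^{-\pi\abs{\omega}/2}$.

Results like the next lemma belong to the theory of Freud weights \cite{LMS}. We give a direct proof, because our perturbation may be a singular measure.

\begin{lem}
Let $d\nu=\rho\sigma\,d\omega+d\nu'$ be an even measure. Suppose that $\rho$ lies between two positive constants and tends to $1$ at infinity. Suppose also that $\nu'\geq0$ and that $\int e^{s\abs{\omega}}d\nu'<\infty$ for some $s>\pi/2$. Then the Lanczos coefficients of $\nu$ satisfy $b_n/n\to1$.
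\label{lem-lanczos}
\end{lem}
\begin{proof}
The recurrence gives, by induction on $n$,
$$\int p_n(\omega)e^{i\omega t}\sigma(\omega)\,d\omega=i^n\gamma_n\tanh^nt\,\sech^{1/2}t,
\qquad\gamma_n^2=\prod_{j=1}^n\Bigl(1-\frac1{2j}\Bigr).$$
Note that $\gamma_n\to0$. We invert the Fourier transform and move the contour to $\Im t=\pm\pi/4$, where $\abs{\tanh t}=1$. The result is $\abs{p_n}\sigma\leq A\gamma_ne^{-\pi\abs{\omega}/4}$. Hence
$$p_n(\omega)^2\leq A'\gamma_n^2(1+\abs{\omega})e^{\pi\abs{\omega}/2},$$
with $A'$ independent of $n$ and $\omega$.

It follows that $\int p_n^2\,d\nu'\to0$. It also follows that the probability density $p_n^2\sigma$ tends to zero uniformly on compact sets. So $\int p_n^2\rho\,\sigma\,d\omega$ and $\int p_n^2\rho^{-1}\sigma\,d\omega$ both tend to $1$.

Let $\Delta_n$ be the minimum of $\int P^2d\nu$ over real polynomials $P$ of degree $n$ with the same leading coefficient as $p_n$. The choice $P=p_n$ shows that $\Delta_n\leq1+o(1)$. Every such $P$ satisfies
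$$1=\Bigl(\int Pp_n\sigma\,d\omega\Bigr)^2\leq\int P^2d\nu\int p_n^2\rho^{-1}\sigma\,d\omega,$$
so $\Delta_n\geq1-o(1)$.

A recurrence coefficient is the quotient of the norms of two consecutive monic orthogonal polynomials. Therefore $b_n^2=n(n-1/2)\Delta_n/\Delta_{n-1}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(ii)]
Take a two-spin Hamiltonian $H_{12}$ from part (i), with $\epsilon/2$ in place of $\epsilon$. Multiplying $H_{12}$ by a positive constant multiplies $\alpha$ and $\underline{\lambda}_L$ by that constant. We may thus assume that its growth rate is less than $1$ while its lower exponent exceeds $4-\epsilon$. Put
$$H=H_{12}+(x_3^2-y_3^2)+\tfrac12z_4^2,\qquad O=z_2+z_3+x_4 .$$
The three subsystems are independent, and each term of $O$ has mean zero. So $F$ and $\nu$ are the sums of the corresponding quantities for the subsystems. In particular, $\underline{\lambda}_L>4-\epsilon$.

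The first subsystem has $\tau>\pi/2$, so its spectrum has an exponential moment of some order $s>\pi/2$. The second has the density $\Phi$ of Lemma \ref{lem-euler}. In the third, the spin precesses with frequency $z_4$, and the density is $\Phi_4=\frac14\max(1-\omega^2,0)$.

The sum $\Phi+\Phi_4$ is bounded below by a positive constant on every compact set. It is asymptotic to $c\sigma$ for some $c>0$. Put $\rho=\min\bigl(2,(\Phi+\Phi_4)/c\sigma\bigr)$. The excess $\Phi+\Phi_4-c\rho\sigma$ is nonnegative, integrable and compactly supported. Hence $\nu/c$ satisfies the hypotheses of Lemma \ref{lem-lanczos}, and $b_n/n\to1$. The same decomposition shows that $\tau=\pi/2$, so $\alpha=1$.
\end{proof}

\section{Conclusion}

If the autocorrelation of a polynomial spin system is free of singularities within distance $\pi/2\alpha$ of the real line, then $O_t$ is close to a polynomial of degree about $e^{2\alpha t}$. Its gradient can grow at the rate $2\alpha$ and no faster.

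The size of the out-of-time-order correlator then depends on how much of phase space attains that rate. When the entropy is zero, only an exponentially small part can do so, and the conjectured bound $\lambda_L\leq2\alpha$ holds. A chaotic flow can come arbitrarily close to that rate even in the mean, without bringing its singularities any nearer. The best constant for two or more spins is therefore $4$.

\begin{thebibliography}{99}

\bibitem{AD} A. Avdoshkin and A. Dymarsky, {\it Euclidean operator growth and quantum chaos}, Phys. Rev. Research, 2 (2020), 043234.

\bibitem{BCNP} B. Bhattacharjee, X. Cao, P. Nandy, and T. Pathak, {\it Krylov complexity in saddle-dominated scrambling}, J. High Energy Phys., 05 (2022), 174.

\bibitem{CJV} A. Cheskidov, M. S. Jolly, and E. S. Van Vleck, {\it On a relation between Lyapunov exponents and the radius of analyticity}, Indiana Univ. Math. J., 57 (2008), pp. 2663--2680.

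\bibitem{FrischMorf} U. Frisch and R. Morf, {\it Intermittency in nonlinear dynamics and singularities at complex times}, Phys. Rev. A, 23 (1981), pp. 2673--2705.

\bibitem{GKZ} Y. Gu, A. Kitaev, and P. Zhang, {\it A two-way approach to out-of-time-order correlators}, J. High Energy Phys., 03 (2022), 133.

\bibitem{GK} V. Guillemin and D. Kazhdan, {\it Some inverse spectral results for negatively curved 2-manifolds}, Topology, 19 (1980), pp. 301--312.

\bibitem{HKS} F. Haake, M. Ku\'s, and R. Scharf, {\it Classical and quantum chaos for a kicked top}, Z. Phys. B, 65 (1987), pp. 381--395.

\bibitem{Kozlovski} O. S. Kozlovski, {\it An integral formula for topological entropy of $C^\infty$ maps}, Ergodic Theory Dynam. Systems, 18 (1998), pp. 405--424.

\bibitem{LS} L. Lempert and R. Sz\H{o}ke, {\it Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann., 290 (1991), pp. 689--712.

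\bibitem{LMS} D. S. Lubinsky, H. N. Mhaskar, and E. B. Saff, {\it A proof of Freud's conjecture for exponential weights}, Constr. Approx., 4 (1988), pp. 65--83.

\bibitem{MSS} J. Maldacena, S. H. Shenker, and D. Stanford, {\it A bound on chaos}, J. High Energy Phys., 08 (2016), 106.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, and C. W. Clark, eds., {\it NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Parker} D. E. Parker, X. Cao, A. Avdoshkin, T. Scaffidi, and E. Altman, {\it A universal operator growth hypothesis}, Phys. Rev. X, 9 (2019), 041017; arXiv:1812.08657.

\bibitem{Poincare} H. Poincar\'e, {\it Sur les courbes d\'efinies par les \'equations diff\'erentielles (quatri\`eme partie)}, J. Math. Pures Appl. (4), 2 (1886), pp. 151--217.

\bibitem{Sigeti} D. E. Sigeti, {\it Exponential decay of power spectra at high frequency and positive Lyapunov exponents}, Phys. D, 82 (1995), pp. 136--153.

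\bibitem{Sundman} K. F. Sundman, {\it M\'emoire sur le probl\`eme des trois corps}, Acta Math., 36 (1913), pp. 105--179.

\bibitem{VS} D. Viswanath and S. \c{S}ahuto\u{g}lu, {\it Complex singularities and the Lorenz attractor}, SIAM Rev., 52 (2010), pp. 294--314; arXiv:0901.4968.

\bibitem{XSC} T. Xu, T. Scaffidi, and X. Cao, {\it Does scrambling equal chaos?}, Phys. Rev. Lett., 124 (2020), 140602.

\bibitem{Yomdin} Y. Yomdin, {\it Volume growth and entropy}, Israel J. Math., 57 (1987), pp. 285--300.

\bibitem{Young} L.-S. Young, {\it Entropy of continuous flows on compact 2-manifolds}, Topology, 16 (1977), pp. 469--471.

\bibitem{Zaffran} D. Zaffran, {\it Holomorphic functions on bundles over annuli}, Math. Ann., 341 (2008), pp. 717--733.

\end{thebibliography}

\end{document}
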